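\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\Large\bf Normal forms of every order for Turing-Hopf bifurcation in reaction-diffusion systems with time delay, and the dynamics they determine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normal form of a Hopf-steady state bifurcation in partial functional differential equations (PFDEs) is obtained to every order from one explicit recursion. The dependence on the parameters is kept exactly, and the linear part need not preserve the eigenspaces of the Laplacian. The remainder is written as a small matrix multiple of the amplitude vector field. This allows us to decide when the normal form describes the limit sets of the original equation at a Hopf-pitchfork point. In ten of the twelve unfoldings, every small solution converges to a steady state or a periodic orbit, and these are counted by the cubic terms. In the other two, not even the full Taylor series determines the dynamics. We also give reaction-diffusion systems with polynomial kinetics which have horseshoes arbitrarily close to a Turing-Hopf point, and which agree to any prescribed order with a system of zero entropy.

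\noindent{\small{\bf Keywords:} Reaction-diffusion equations with delay; Turing-Hopf bifurcation; Normal form; Finite determinacy; Horseshoe}
\end{abstract}

\section{Introduction}

Near a parameter value at which a steady state loses stability, an evolution equation can be reduced to a center manifold and simplified there by changes of variables \cite{CH,GH}. Two questions then arise: how to compute the resulting normal form from the original equation, and how many of its terms are needed to describe the solutions.

For delay equations the first question was addressed by Faria and Magalh\~aes \cite{FM}, and for PFDEs by Faria \cite{F}, using the center manifold theory of \cite{LSW,Wu}; see also \cite{FHW}. Another approach solves the invariance equation for the manifold and its vector field together \cite{CS,BHR}. It gives the low order coefficients at zero-Hopf points of delay equations without diffusion \cite{BJK}, and higher order coefficients at their generalized Hopf points \cite{DBK}. Fifth order formulas are also known for wave bifurcations in reaction-diffusion systems without delay \cite{VC}.

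At a Turing-Hopf point a stationary spatial mode and an oscillatory mode become critical together. An and Jiang \cite{AJ} computed the third order normal form for two-component delayed systems on an interval. Jiang, An and Shi \cite[Theorem 3.1]{JAS} did so for general PFDEs whose linear part preserves each Laplacian mode, keeping only the leading dependence on the parameters. These formulas remain the tool used in applications, see for example \cite{HBJ}.

The second question is usually treated by truncating the normal form and consulting the twelve planar unfoldings of \cite[\S7.5]{GH}; see also \cite{LI}. Persistence of hyperbolic orbits does not exclude further recurrent solutions, and terms beyond all orders can matter. For the Hopf-zero singularity with nonvanishing quadratic terms, chaos was produced by flat perturbations in \cite{BV}, and was proved for generic analytic unfoldings in a suitable class in \cite{BIS}. The quadratic terms vanish at the usual Turing-Hopf points, so these results do not apply there.

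The aim of this paper is to answer both questions. First, Theorem \ref{main} extends \cite[Theorem 3.1]{JAS} to every order, with no truncation in the parameters and no assumption on Laplacian modes. It thus covers heterogeneous media and nonconstant steady states. The recursion follows the invariance equation approach, and its side conditions extend those used at second order in \cite{AJ}. Secondly, the same theorem gives a remainder which vanishes wherever the amplitude vector field does. From this we prove that the cubic terms describe all small limit sets in ten unfoldings (Theorem \ref{simple}). Thirdly, no order suffices in the other two (Theorem \ref{difficult}). That proof uses flat, nonlocal perturbations in the spirit of \cite{BV}. Finally, Theorem \ref{chaos} shows that the failure also occurs for local polynomial kinetics. To our knowledge it is the first proof of chaos near a Turing-Hopf point for such kinetics.

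The paper is organized as follows. Section 2 contains the hypotheses and the center manifold reduction. The formulas and their dynamical consequences are stated in Section 3, and they are specialized to Neumann boundary conditions in Section 4. Examples are treated in Section 5. The results of Section 3 are proved in Section 6, and Section 7 contains concluding remarks.

\section{Reduction to the center manifold}

Let $X$ be a real Hilbert space, or one of the spaces $C(\bar\Omega,\R^m)$ and $C_0(\Omega,\R^m)$ over a bounded domain. We complexify when necessary. In $\CC=C([-\tau,0],X)$ we consider mild solutions of
\begin{equation}\label{pfde}
\dot u(t)=A(\alpha)u(t)+L(\alpha)u_t+G(u_t,\alpha),\qquad u_t(\theta)=u(t+\theta),
\end{equation}
with $\alpha\in\R^2$ near $0$. The argument $\alpha$ is often omitted, and smooth means $C^\infty$. The characteristic operator is
\[
M(\lambda)y=\lambda y-Ay-L(e^{\lambda\cdot}y).
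\]
We make the following hypotheses.
\begin{enumerate}
\item[\bf(H1)] The operators $A(\alpha)$ generate analytic semigroups and have a common domain $Y$, compactly embedded in $X$. The map $\alpha\mapsto A(\alpha)\in\mathcal L(Y,X)$ is smooth.
\item[\bf(H2)] The maps $\alpha\mapsto L(\alpha)\in\mathcal L(\CC,X)$ and $G:\CC\times\R^2\to X$ are smooth near zero, with $G(0,\alpha)=0$ and $D_\varphi G(0,\alpha)=0$.
\item[\bf(H3)] At $\alpha=0$, $M(\lambda)$ is invertible on the imaginary axis except at $0$ and $\pm\ii\omega_0$, where $\omega_0>0$. At these points its kernel is one-dimensional and its inverse has a simple pole.
\end{enumerate}
For instance, $A(\alpha)$ may be a positive diagonal matrix $D(\alpha)$ times an elliptic operator with variable coefficients, under Dirichlet, Neumann or Robin conditions. The operators $L$ and $G$ may depend on $x$ or be nonlocal.

The critical values continue smoothly as $\lambda_1(\alpha)\in\R$, $\lambda_2(\alpha)$ and $\lambda_3=\bar\lambda_2$, with $\lambda_1(0)=0$ and $\lambda_2(0)=\ii\omega_0$. Choose $v_j\in Y$ and $\psi_j\in X^*$, smooth in $\alpha$, real for $j=1$ and conjugate for $j=2,3$, such that
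\[
M(\lambda_j)v_j=0,\qquad \psi_jM(\lambda_j)=0,\qquad \psi_jM'(\lambda_j)v_j=1.
\]
Then $M(\lambda)^{-1}-v_j\psi_j/(\lambda-\lambda_j)$ is holomorphic near $\lambda_j$. For $\varphi\in\CC$ put
\[
\phi_j(\theta)=e^{\lambda_j\theta}v_j,\qquad (I_\lambda\varphi)(\theta)=\int_0^\theta e^{\lambda(\theta-s)}\varphi(s)\,ds,\qquad (\psi_j,\varphi)=\psi_j[\varphi(0)-LI_{\lambda_j}\varphi].
\]
This is the usual bilinear form, and $(\psi_i,\phi_j)=\delta_{ij}$. Integration by parts gives $I_\lambda h'=h-e^{\lambda\cdot}h(0)+\lambda I_\lambda h$. Hence, for $h\in C^1$ with $h(0)\in Y$,
\begin{equation}\label{ident}
h'(0)=Ah(0)+Lh+f\quad\Longrightarrow\quad(\psi_j,h')=\lambda_j(\psi_j,h)+\psi_jf.
\end{equation}
We write $z=(z_1,z_2)\in\R\times\C$ and $z_3=\bar z_2$.

\begin{lemma}\label{cm}
For each integer $k$ there is a $C^k$ map $K(z,\alpha)=\sum_j\phi_jz_j+O(|z|^2)$ into $\CC$, defined near $(0,0)$, such that $u_t=K(z(t),\alpha)$ solves \eqref{pfde} whenever
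\begin{equation}\label{red}
\dot z_j=\lambda_jz_j+\psi_jG(K(z,\alpha),\alpha).
\end{equation}
Every solution defined on $\R$ with sufficiently small supremum norm is of this form.
\end{lemma}

\begin{proof}
For constant $A$ this is the center manifold theorem of \cite{LSW,FHW}. Since $A(\alpha)-A(0)$ is unbounded, we indicate how the standard construction applies. Let $BC_\kappa$ be the space of continuous $u:\R\to X$ with $\sup e^{-\kappa|t|}|u(t)|<\infty$.

For large $c$, the contour integral for the semigroup gives $\|\partial_\alpha^ie^{t(A(\alpha)-c)}\|\le C_ie^{-t}$. So convolution $S_\alpha$ with this semigroup is a smooth function of $\alpha$ with values in $\mathcal L(BC_\kappa)$, for $0<\kappa<1$. Equation \eqref{pfde} becomes
\[
u=S_\alpha\big(cu+L(\alpha)u_\cdot+G(u_\cdot,\alpha)\big).
\]
In the argument of $G$, multiply each value $\varphi(\theta)$ by a smooth cutoff function of its norm. In the two function spaces do this with each value $\varphi(\theta)(x)$. The new nonlinearity has bounded derivatives up to order $k+1$ and an arbitrarily small Lipschitz constant.

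For $\kappa$ below the spectral gap, the linear theory \cite{Wu,FHW} shows that
\[
u\mapsto\big(u-S_0(cu+L(0)u_\cdot),\,(\psi_1,u_0),\,(\psi_2,u_0)\big)
\]
is an isomorphism from $BC_\kappa$ onto $BC_\kappa\times\R\times\C$. Thus the equation together with $(\psi_j,u_0)=z_j$ is a fixed point problem for a uniform contraction on the scale $BC_\kappa$. By \cite{VG} its unique solution is a $C^k$ function of $(z,\alpha)$ with values in a weaker space of the scale. Put $K=u_0$. Invariance and the last assertion follow from uniqueness.
\end{proof}

We call \eqref{pfde} \emph{symmetric} if \eqref{red} commutes with one of the maps $(z_1,z_2)\mapsto(-z_1,\pm z_2)$.

\section{The formulas of all terms in the normal forms}

For $q\in\mathbb N_0^3$ let $z^q=z_1^{q_1}z_2^{q_2}z_3^{q_3}$ and $\lambda_q=\sum q_i\lambda_i$. We call $q$ \emph{resonant of type} $j(q)=1,2,3$ if $q_2-q_3=0,1,-1$, respectively. Let $e_j$ be the unit multi-indices. Starting from $h_{e_j}=\phi_j$, define for $|q|\ge2$
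\begin{align}
G_q&=\sum_{n=2}^{|q|}\frac1{n!}\sum_{\substack{p^1+\dots+p^n=q\\ p^i\ne0}}D_\varphi^nG(0,\alpha)(h_{p^1},\dots,h_{p^n}),\label{r1}\\
g_q&=\psi_{j(q)}G_q\qquad\text{for resonant }q,\label{r2}\\
R_q&=\sum_{\substack{p\le q,\ |p|\ge2\\ p\text{ resonant}}}(q_{j(p)}-p_{j(p)}+1)\,g_p\,h_{q-p+e_{j(p)}},\label{r3}\\
h_q&=\lim_{\lambda\to\lambda_q}\Big\{e^{\lambda\cdot}M(\lambda)^{-1}\big[G_q-R_q(0)+LI_\lambda R_q\big]+I_\lambda R_q\Big\}.\label{r4}
\end{align}
Each line uses only quantities already found. The limit is simply evaluation at $\lambda_q$, unless $q$ is resonant and $\lambda_q=\lambda_{j(q)}$. Let $Jz=(0,\ii z_2)$.

\begin{theorem}\label{main}
Assume {\bf(H1)}--{\bf(H3)}, and let $N\ge2$ and $k\ge N+1$ be integers. For small $\alpha$ and $|q|\le N$, the limits \eqref{r4} exist, and $h_q$, $g_q$ are smooth in $\alpha$. A center manifold has a $C^k$ parametrization $\sum_{|q|\le N}h_qz^q+O(|z|^{N+1})$ in which the flow is exactly
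\begin{equation}\label{exact}
\dot z=\Theta Jz+(I+\EE(z,\alpha))V(z,\alpha),\qquad V=(P_1,\,z_2P_2).
\end{equation}
Here $\EE=O(|z|^N)$ is a real $3\times3$ matrix, and $\Theta,P_1,P_2$ are real $C^k$ functions of $(z_1,|z_2|^2,\alpha)$ with
\begin{equation}\label{nf}
\begin{split}
P_1&=\lambda_1z_1+\sum_{2\le|q|\le N,\ j(q)=1}g_qz^q+O(|z|^{N+1}),\\
z_2(P_2+\ii\Theta)&=\lambda_2z_2+\sum_{2\le|q|\le N,\ j(q)=2}g_qz^q+O(|z|^{N+1}).
\end{split}
\end{equation}
If \eqref{pfde} is symmetric, then $P_1$ is odd and $P_2$ is even in $z_1$.
\end{theorem}

\begin{remark}
Let $Q$ and $C$ be the second and third derivatives of $G$ at $\varphi=0$. The recursion begins with $g_{200}=\frac12\psi_1Q(\phi_1,\phi_1)$, $g_{011}=\psi_1Q(\phi_2,\phi_3)$, $g_{110}=\psi_2Q(\phi_1,\phi_2)$, and
\begin{align*}
g_{300}&=\psi_1\big[Q(\phi_1,h_{200})+\tfrac16C(\phi_1,\phi_1,\phi_1)\big],\\
g_{111}&=\psi_1\big[Q(\phi_1,h_{011})+Q(\phi_2,h_{101})+Q(\phi_3,h_{110})+C(\phi_1,\phi_2,\phi_3)\big],\\
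g_{210}&=\psi_2\big[Q(\phi_1,h_{110})+Q(\phi_2,h_{200})+\tfrac12C(\phi_1,\phi_1,\phi_2)\big],\\
g_{021}&=\psi_2\big[Q(\phi_2,h_{011})+Q(\phi_3,h_{020})+\tfrac12C(\phi_2,\phi_2,\phi_3)\big].
\end{align*}
At $\alpha=0$ these are the coefficients $a_{11},a_{23},b_{12},a_{111},a_{123},b_{112},b_{223}$ of \cite{JAS}. The terms with $1/(\ii\omega_0)$ there are absorbed in our $h_q$. If $G$ is only $C^N$, Steps 1 and 2 of the proof still give the polynomial normal form, with remainder $o(|z|^N)$.
\end{remark}

The zeros of $V$ are exact steady states of \eqref{pfde} if $z_2=0$, and they form exact periodic orbits of period $2\pi/\Theta$ if $z_2\neq0$. To discuss the other solutions we add
\begin{enumerate}
\item[\bf(H4)] The map $\alpha\mapsto(\lambda_1,\re\lambda_2)$ has an invertible derivative at $0$.
\end{enumerate}
We may then take $\alpha=(\lambda_1,\re\lambda_2)$.

\begin{definition}
Let $a=g_{300}$, $b=g_{111}$, $c=\re g_{210}$ and $d=\re g_{021}$, evaluated at $\alpha=0$. The bifurcation is of \emph{Hopf-pitchfork type} if $g_{200}=g_{011}=g_{110}=0$ at $\alpha=0$ and $abcd(ad-bc)\ne0$. It is \emph{difficult} if $ad<0<ad-bc$, and \emph{simple} otherwise.
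\end{definition}

The difficult cases are VIa and VIIa among the twelve of \cite[\S7.5]{GH} and \cite[Table 1]{JAS}. With $r=|z_2|$, the cubic amplitude system is
\begin{equation}\label{amp}
\dot z_1=z_1(\alpha_1+az_1^2+br^2),\qquad \dot r=r(\alpha_2+cz_1^2+dr^2).
\end{equation}
Its equilibria can be degenerate only on the four lines
\begin{equation}\label{lines}
\alpha_1=0,\qquad\alpha_2=0,\qquad a\alpha_2=c\alpha_1,\qquad d\alpha_1=b\alpha_2.
\end{equation}
Given $\rho>0$, a solution is called \emph{small} if it is defined on $\R$ and $\sup|u(t)|<\rho$.

\subsection{The simple cases}

\begin{theorem}\label{simple}
Assume {\bf(H1)}--{\bf(H4)}, and let the bifurcation be of simple Hopf-pitchfork type. There is $\rho>0$ such that the following hold for $|\alpha|<\rho$.
\begin{enumerate}
\item[(1)] As $t\to+\infty$ and as $t\to-\infty$, every small solution tends to a steady state or a periodic orbit given by a zero of $V$. There are at most three of each kind, and they have size $O(|\alpha|^{1/2})$.
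\item[(2)] Fix arbitrarily thin sectors around the lines \eqref{lines}, and decrease $\rho$ accordingly. For $\alpha$ outside the sectors, these steady states and periodic orbits correspond bijectively to the equilibria of \eqref{amp} with $r=0$ and $r>0$. In the center manifold they are hyperbolic and have the same number of unstable directions as in \eqref{amp}, the $r$-direction being counted twice when $r=0$.
\item[(3)] If \eqref{pfde} is symmetric, the sectors can be replaced by four $C^1$ curves tangent to the lines. The description in (2) extends to the whole of each region between these curves.
\end{enumerate}
\end{theorem}

In particular, the simple cases have no small invariant torus with recurrent nonperiodic motion, no small subharmonic orbit and no small chaotic set, even on the bifurcation curves.

\subsection{The difficult cases}

\begin{theorem}\label{difficult}
Assume {\bf(H1)}--{\bf(H4)}, and let the bifurcation be of difficult Hopf-pitchfork type. There are nonlinearities $G^{\rm I}$ and $G^{\rm II}$, satisfying {\bf(H2)} and having the same Taylor series as $G$ at $(0,0)$, with the following properties.
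\begin{enumerate}
\item[(1)] With $G^{\rm I}$, for every $\alpha$ near $0$, at most three small periodic orbits are isolated invariant sets.
\item[(2)] With $G^{\rm II}$, there is a sequence $\alpha^j\to0$ at which at least $j$ periodic orbits of size $O(|\alpha^j|^{1/2})$ are isolated invariant sets.
\end{enumerate}
\end{theorem}

\section{Formulas for Neumann boundary conditions}

Consider
\begin{equation}\label{neu}
\partial_tu=D(\alpha)\partial_x^2u+f(u_t(\cdot,x),\alpha),\qquad x\in(0,l\pi),
\end{equation}
with Neumann conditions and $X=C([0,l\pi],\R^m)$. On the mode $\cos(kx/l)$, the operator $M(\lambda)$ acts as the matrix
\[
M_k(\lambda)=\lambda I+(k/l)^2D-L(e^{\lambda\cdot}I).
\]
Let $v_1$ and $v_2$ belong to the modes $k_1$ and $k_2$, and put $k_3=k_2$. Let $\mathcal K_q$ be the set of absolute values of sums of $q_1$ numbers $\pm k_1$ and $q_2+q_3$ numbers $\pm k_2$. The next result replaces the five cases of \cite[Section 4]{JAS}. Its selection rule reflects the hidden $O(2)$ symmetry of the problem, see \cite{HS,Ca}.

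\begin{pro}\label{modes}
The function $h_q$ contains only the modes $k\in\mathcal K_q$, so \eqref{r4} reduces to finitely many matrix formulas with $M_k$. Moreover $g_q=0$ unless $k_{j(q)}\in\mathcal K_q$. Suppose that $k_1\ne0$, and write $k_1:k_2=\mu:\nu$ in lowest terms.
\begin{enumerate}
\item[(1)] If $\mu$ is odd, in particular if $k_2=0$, then \eqref{neu} is symmetric.
\item[(2)] If $\mu$ is even, every term of \eqref{nf} which breaks the symmetry $z_1\mapsto-z_1$ has degree at least $\mu+\nu-1$. This is sharp: the coefficient of $z_1^{\nu-1}|z_2|^\mu$ in $P_1$ is nonzero for generic $f$.
\end{enumerate}
\end{pro}

\begin{proof}
We use induction on $|q|$. Products of cosines show that $G_q$ has its modes in $\mathcal K_q$, which gives the assertion on $g_q$. In a term of \eqref{r3}, each mode of $h_{q-p+e_j}$ is a signed sum with a summand $\pm k_j$. If $g_p\ne0$, this summand can be replaced by a signed sum belonging to $p$. So $R_q$, and hence $h_q$, has its modes in $\mathcal K_q$.

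(1) Let $\gamma=\gcd(k_1,k_2)$. The Neumann problem on $(0,l\pi/\gamma)$ has the same critical modes, and its solutions extend by even reflection. By the uniqueness in Lemma \ref{cm}, the two problems have the same center manifold. Reflection of the short interval acts as $(z_1,z_2)\mapsto((-1)^\mu z_1,(-1)^\nu z_2)$.

(2) A symmetry breaking term of $P_1$ requires $i\mu+j\nu=\mu$ with $i$ even, $|i|\le q_1$ and $|j|\le q_2+q_3$. Then $i-1$ is a nonzero multiple of $\nu$, so $|i|\ge\nu-1$ and $|j|\ge\mu$. In the second equation we need $i\mu+j\nu=\nu$ with $i$ odd, so $|i|\ge\nu$ and $|j|\ge\mu-1$.

For sharpness, add $s(\ell\cdot u(x,t))^{\mu+\nu-1}e$ to $f$, where $\ell,e\in\R^m$ are generic. This changes the stated coefficient by $s$ times a nonzero multiple of $\int_0^\pi\cos^\nu(\mu x)\cos^\mu(\nu x)\,dx$, and this integral is positive.
\end{proof}

Hence the quadratic terms vanish at every Turing-Hopf point of \eqref{neu} with $k_1\ne2k_2$. Theorems \ref{simple} and \ref{difficult} cover all such points with nondegenerate cubic terms and {\bf(H4)}.

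\section{Examples}

For the delayed Schnakenberg system of \cite[Section 5]{JAS}, the critical modes are $(k_1,k_2)=(1,0)$, and the values computed there satisfy {\bf(H4)} and $ad>0$. Granting these numerical values, Theorem \ref{simple} shows that the patterns listed in \cite[Theorem 5.2]{JAS} are the only limit sets of small solutions.

We now turn to a difficult case. For $v,y\in\R$, $w\in\C$ and an integer $n\ge1$, consider on $(0,\pi)$, with Neumann conditions, the polynomial system
\begin{equation}\label{ex}
\begin{split}
v_t&=v_{xx}+(3+\tfrac34\alpha_1)v-4y+v^3+\tfrac32v|w|^2,\\
y_t&=4y_{xx}+4v-4y,\\
w_t&=w_{xx}+(\alpha_2+\ii\omega)w-(4v^2+|w|^2)w+\delta v^2w\re(w^n).
\end{split}
\end{equation}
At $\alpha=0$, the $k$th matrix of the $(v,y)$ system has trace $-1-5k^2$ and determinant $4(k^2-1)^2$. So we have a $(1,0)$-mode Turing-Hopf point, and all other eigenvalues are stable. We take $v_1=(1,\frac12,0)\cos x$ and use
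\[
z_1=\frac2{3\pi}\int_0^\pi(4v-2y)\cos x\,dx,\qquad z_2=\frac1\pi\int_0^\pi w\,dx
\]
as coordinates on the center manifold. Then $(a,b,c,d)=(1,2,-2,-1)$, which is Case VIa. The terms of degree at most $n+2$ in \eqref{ex} do not depend on $\delta$.

\begin{theorem}\label{chaos}
For $\delta=0$, every compact invariant set of small solutions of \eqref{ex} has zero topological entropy. On the other hand, for all but countably many $\omega>0$, and then for all but countably many $\delta\in\R$, there is a sequence $\alpha^j\to0$ with the following property. At $\alpha^j$, system \eqref{ex} has a compact invariant set of size $O(|\alpha^j|^{1/2})$ on which a return map is semiconjugate to the full shift on two symbols. In particular, this set has positive entropy.
\end{theorem}

We avoid estimates of exponentially small splittings by using analytic dependence on $\omega$ and $\delta$. This is a classical device in Hamiltonian dynamics, compare \cite{Cu}.

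\begin{proof}
{\bf Step 1. A forced planar system.}
On the center manifold, the cut-off equation for $w$ has the form $w_t=w_{xx}+(\ii\omega+p(x,t))w$, with $p$ real and small. By the contraction argument of Lemma \ref{cm}, a solution in $BC_\kappa$ of $W_t=W_{xx}+pW$ with zero mean at $t=0$ vanishes. Apply this to the imaginary part of $e^{-\ii(\omega t+\theta)}w$, where $\theta=\arg z_2(0)$. We obtain $w=e^{\ii(\omega t+\theta)}W$ with $W$ real. In the same way, $z_2=0$ implies $w=0$. By the symmetry $(v,y)\mapsto-(v,y)$, $z_1=0$ implies $v=y=0$. Hence both sets $z_i=0$ are invariant, and $\arg z_2$ rotates with speed $\omega$.

For $\delta=0$, the reduced flow is a factor of the product of an autonomous planar flow and a rotation. Planar flows have zero entropy \cite{Y}, which proves the first assertion.

Put $\alpha=\eps^2(-1,1+s)$, $T=\eps^2t$ and $(v,y,W)=\eps U$. Then
\begin{equation}\label{rot}
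U_t=A_0U+\eps^2\big[\mathcal N(U,s)+\sigma(T)F(U)\big],\qquad\sigma(T)=\delta\eps^n\cos n(\omega T/\eps^2+\theta).
\end{equation}
Here $A_0$ is the linear part at $\alpha=0$, the polynomial $\mathcal N$ collects the parameter terms and the cubic terms, and $F(U)=(0,0,U_1^2U_3^{n+1})$. Write $U=\zeta_1v_1+\zeta_2(0,0,1)+Z$, with $Z$ in the stable subspace of $A_0$. On the center manifold $Z=O(\eps^2)$, and
\begin{equation}\label{plane}
\zeta_1'=\zeta_1(-1+\zeta_1^2+2\zeta_2^2),\qquad\zeta_2'=\zeta_2(1+s-2\zeta_1^2-\zeta_2^2),
\end{equation}
up to a time-periodic error which is $O(\eps)$ in $C^1$ with respect to $\zeta$.

At $s=0$, system \eqref{plane} has a cycle of hyperbolic saddles
\[
(0,0)\to(0,1)\to(1,0)\to(0,0).
\]
Two of the connections lie on the axes. The third, $\zeta^0(T)$, lies on the unit circle, and we normalize it by $\zeta_1^0(0)=2^{-1/2}$.

\medskip\noindent{\bf Step 2. Splitting of the third connection.}
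Let $\sigma$ in \eqref{rot} be any small bounded continuous function, and let $\Pi$ be the projection onto the $\zeta$-components. Bounded solutions of \eqref{rot} satisfy
\begin{equation}\label{bvp}
\zeta'=\Pi(\mathcal N+\sigma F),\qquad Z=\eps^2\mathcal G_\eps(I-\Pi)(\mathcal N+\sigma F).
\end{equation}
Here $\mathcal G_\eps$ is convolution in $t$ with the stable semigroup, so its norm on bounded functions is independent of $\eps$. We add the condition $\zeta_1(0)=2^{-1/2}$ and regard $(\zeta,Z,s)$ as the unknown.

The linearization of \eqref{plane} along $\zeta^0$, acting on bounded functions, is Fredholm of index zero with kernel spanned by $(\zeta^0)'$, see \cite{Pa}. Along $\zeta^0$ we have $(\zeta_1^2\zeta_2^2)'=2(\zeta_2^2-\zeta_1^2)\zeta_1^2\zeta_2^2$, while \eqref{plane} at $s=0$ gives $(|\zeta|^2-1)'=2(\zeta_1^2-\zeta_2^2)(|\zeta|^2-1)$. Therefore the range consists of those $f$ with
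\[
\int_\R(\zeta_1^0\zeta_2^0)^2\,\zeta^0\cdot f\,dT=0.
\]
The $s$-derivative $(0,\zeta_2^0)$ of the vector field is not in this range.

The analytic implicit function theorem now gives a unique solution of \eqref{bvp} near $(\zeta^0,0,0)$, for all small $\eps$ and all $\sigma$ in a ball independent of $\eps$. Its component $s=S_\eps[\sigma]$ is analytic in $\sigma$. The derivative $\ell_\eps=DS_\eps[0]$ satisfies
\[
\lim_{\eps\to0}\ell_\eps(1)=-\frac{\int(\zeta_1^0)^4(\zeta_2^0)^{n+4}\,dT}{2\int(\zeta_1^0)^2(\zeta_2^0)^4\,dT}\ne0.
\]

Let $U^\eps$ be the solution for $\sigma=0$. It does not depend on $\omega$. It lies on the center manifold for $\delta=0$ and stays near the two saddles for large $|T|$, so it converges to them exponentially. Since $F$ vanishes at both, $F(U^\eps)$ decays exponentially. Now $\ell_\eps(\sigma)$ is a bounded linear functional of $\sigma F(U^\eps)$. Consequently
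\[
\mathcal I_\eps(\omega)=\ell_\eps\big(e^{\ii n\omega T/\eps^2}\big)
\]
is analytic in a strip around the real $\omega$-axis, and $\mathcal I_\eps(0)\ne0$ for small $\eps$.

Take $\eps=1/j$ with $j$ large, and exclude the countably many $\omega$ at which some $\mathcal I_{1/j}$ vanishes. Write $S(\delta,\theta)=S_\eps[\sigma]$ for the function $\sigma$ in \eqref{rot}. Then
\[
\partial_\delta S(0,\theta)=\eps^n\re\big(e^{\ii n\theta}\mathcal I_\eps(\omega)\big)
\]
is not constant in $\theta$. So for suitable $\theta_1,\theta_2$, the analytic function $S(\delta,\theta_1)-S(\delta,\theta_2)$ of $\delta$ is not identically zero. It is defined on an interval $|\delta|<\mathrm{const}\cdot j^n$. Exclude its zeros, for all $j$. For every remaining $\delta$ and all large $j$, the function $S(\delta,\cdot)$ is nonconstant.

\medskip\noindent{\bf Step 3. The horseshoe.}
Fix such $\omega$ and $\delta$, and fix a small $s_0>0$. For $|s|\le s_0$ and small $\eps$, the three saddles persist, and so do the connections on the invariant axes. The unstable manifold of the second saddle and the stable manifold of the third meet the annulus
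\[
\Sigma=\{\zeta_1=2^{-1/2},\ |\zeta_2-2^{-1/2}|\le\tfrac1{10},\ \theta\in\R/2\pi\mathbb Z\}
\]
in continuous graphs $\zeta_2=\Upsilon^u(\theta,s)$ and $\zeta_2=\Upsilon^s(\theta,s)$.

Since the $s$-derivative above is not in the range, the connection of \eqref{plane} splits transversally in $s$. Thus $\Delta=\Upsilon^s-\Upsilon^u$ has opposite signs at $s=s_0$ and $s=-s_0$. A zero of $\Delta$ gives a solution of \eqref{bvp} near $(\zeta^0,0,0)$, so it satisfies $s=S(\delta,\theta)$. Choose $s$ strictly between the minimum and the maximum of $S(\delta,\cdot)$. Then $\Delta(\cdot,s)$ takes both signs.

Pick $\theta_\pm$ and a small $\eta>0$ with $\pm\Delta(\theta_\pm)>2\eta$. Let $B\subset\Sigma$ be the rectangle $|\zeta_2-\Upsilon^u|\le\eta$ over an arc $\mathcal A$ joining $\theta_-$ and $\theta_+$. The height $h=\Upsilon^s-\zeta_2$ is less than $-\eta$ on one end of $B$ and greater than $\eta$ on the other.

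A point of $B$ with small $h>0$ passes near $(1,0)$, $(0,0)$ and $(0,1)$ in turn, and returns to $\Sigma$. This follows from hyperbolicity and the invariance of the axes. As $h\to0^+$, the return point approaches the graph $\Upsilon^u$ and the return time $t_*$ tends to infinity, uniformly. Choose $\eta'\le\eta$ so that points with $0<h\le\eta'$ return within distance $\eta$ of this graph.

The lifted return angle $\theta+\omega t_*$ is continuous, bounded on $\{h=\eta'\}$, and tends to infinity as $h\to0^+$. Take two distinct lifts of $\mathcal A$ above its values on $\{h=\eta'\}$. Let $B_1$ and $B_2$ be the sets of points of $B$ with $0<h\le\eta'$ whose return angle lies in these lifts. They are disjoint and compact, and they return into $B$.

Every path joining the ends of $B$ has a piece on which $h$ runs from $0$ to $\eta'$. It therefore has subpaths in $B_1$ and in $B_2$ whose images again join the ends of $B$. This is the crossing property of a topological horseshoe \cite{KY}. By induction every finite itinerary in $B_1,B_2$ occurs, and by compactness every bi-infinite itinerary occurs. The return time is bounded on $B_1\cup B_2$, so the flow has positive entropy.
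\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{simple} and \ref{difficult}}

\subsection{Proof of Theorem \ref{main}}

We apply Lemma \ref{cm} with an order of smoothness much larger than $k$.

\medskip\noindent{\bf Step 1. Choice of coordinates.}
Let $K=\sum h_qz^q+\cdots$ be the parametrization and $\dot z=f(z)$ the reduced equation. Substituting $z+cz^qe_i$ for $z$, with $|q|\ge2$, adds $c\phi_i$ to $h_q$ and adds $(\lambda_i-\lambda_q)c$ to the coefficient of $z^q$ in $f_i$. No other term of degree at most $|q|$ changes.

If $q$ is not resonant of type $i$, then $\lambda_i\ne\lambda_q$ for small $\alpha$, and we choose $c$ to remove that coefficient. If $q$ is resonant of type $i$, we choose $c$ so that
\begin{equation}\label{side}
(\psi_{j(q)},h_q)=0.
\end{equation}
These choices are independent because $(\psi_i,\phi_j)=\delta_{ij}$, and they respect conjugation. Proceeding by degree, we obtain $f=f_N+O(|z|^{N+1})$. Here $f_N$ contains only resonant terms, with coefficients which we denote by $g_q$, and \eqref{side} holds for all resonant $q$ with $2\le|q|\le N$.

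\medskip\noindent{\bf Step 2. Computation of $g_q$ and $h_q$.}
Since $K(z(t))$ is the history of a differentiable solution,
\begin{equation}\label{inv}
\partial_\theta K=D_zK\,f,\qquad(\partial_\theta K)(0)=AK(0)+LK+G(K),
\end{equation}
where $(0)$ denotes evaluation at $\theta=0$. As $A$ is closed, we may compare coefficients. With $G_q$ and $R_q$ given by \eqref{r1} and \eqref{r3}, we get
\begin{equation}\label{bv}
h_q'=\lambda_qh_q+R_q,\qquad h_q'(0)=Ah_q(0)+Lh_q+G_q.
\end{equation}

Let $q$ be resonant of type $j$. By \eqref{ident} and \eqref{side}, $(\psi_j,R_q)=\psi_jG_q$. Every index $q-p+e_{j(p)}$ in \eqref{r3} is also resonant of type $j$. So by \eqref{side} only the term $p=q$, which is $g_q\phi_j$, contributes to $(\psi_j,R_q)$. This proves \eqref{r2}.

Let $h(\lambda)$ be the expression in braces in \eqref{r4}. When $M(\lambda)$ is invertible, it is the unique solution of \eqref{bv} with $\lambda$ in place of $\lambda_q$. This proves \eqref{r4} for nonresonant $q$.

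For resonant $q$, applying $\psi_j$ to the square bracket at $\lambda=\lambda_j$ gives $\psi_jG_q-(\psi_j,R_q)=0$. So $h(\lambda)$ is holomorphic near $\lambda_j$. Moreover \eqref{ident} gives $(\lambda-\lambda_j)(\psi_j,h(\lambda))=0$. Hence $h_q-h(\lambda_q)$ solves the homogeneous form of \eqref{bv} and is annihilated by $(\psi_j,\cdot)$. Any solution of that problem is a multiple of $\phi_j$, so the difference is zero. Smoothness in $\alpha$ follows inductively from Cauchy's formula for $h(\lambda_q)$ on a fixed circle.

\medskip\noindent{\bf Step 3. The remainder.}
We use a Lyapunov-Schmidt reduction for periodic solutions, as in \cite{CH}, to construct one more change of variables. Given $(z,\Theta,\alpha)$ near $(0,\omega_0,0)$, we seek $V\in\R\times\C$ and a $2\pi$-periodic $C^1$ function $y$ with $\int_0^{2\pi}e^{-sJ}y(s)\,ds=0$ such that $\gamma(s)=e^{sJ}z+y(s)$ satisfies
\begin{equation}\label{ls}
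\Theta\gamma'(s)+e^{sJ}V=f(\gamma(s)).
\end{equation}
At the base point, the linearization $(y,V)\mapsto\omega_0(y'-Jy)+e^{sJ}V$ is an isomorphism onto the continuous $2\pi$-periodic functions. So there is a unique small solution.

By uniqueness, replacing $z$ by $e^{s_0J}z$ shifts $\gamma$ by $s_0$ and replaces $V$ by $e^{s_0J}V$. Whitney's theorem on even functions then gives $V=(P_1,z_2\tilde P)$, where $P_1$ and $\tilde P$ are functions of $(z_1,|z_2|^2,\Theta,\alpha)$. The pair $(0,f_N(z)-\Theta Jz)$ solves \eqref{ls} up to $O(|z|^{N+1})$, so it differs from $(y,V)$ by $O(|z|^{N+1})$. In particular $\tilde P=\lambda_2-\ii\Theta$ at $z=0$. The equation $\operatorname{Im}\tilde P=0$ therefore determines $\Theta$ as a function of $(z_1,|z_2|^2,\alpha)$. With $P_2=\tilde P$ we obtain \eqref{nf}.

Put $\mathcal U(z)=\gamma(0)=z+O(|z|^{N+1})$. Then $\gamma(s)=\mathcal U(e^{sJ}z)$, and \eqref{ls} at $s=0$ reads
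\[
\Theta\,D\mathcal U(z)Jz+V=f(\mathcal U(z)).
\]
Thus the substitution $\mathcal U$ gives \eqref{exact} with $I+\EE=(D\mathcal U)^{-1}$.

All choices in Steps 1 and 3 are unique, so they preserve a symmetry $(z_1,z_2)\mapsto(-z_1,\pm z_2)$. Since $V$ also commutes with rotations, the last assertion follows. \qed

\subsection{Proof of Theorem \ref{simple}}

Take $N=3$ and $k$ large, and regard $V$ as the planar field $(P_1,rP_2)$. Let $V^\beta$ be the field \eqref{amp} with $\alpha=\beta$. The quadratic coefficients of $V$ are $O(|\alpha|)$. Hence
\begin{equation}\label{scale}
V_{\eps,\beta}(\zeta)=\eps^{-3}V(\eps\zeta,\eps^2\beta)\longrightarrow V^\beta(\zeta)\qquad(\eps\to0)
\end{equation}
in $C^2$, uniformly for bounded $\zeta$ and $\beta$.

\begin{lemma}\label{count}
For any Hopf-pitchfork type and small $\alpha$, the field $V$ has near the origin at most three zeros with $r=0$ and at most three with $r>0$.
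\end{lemma}

\begin{proof}
The third $z_1$-derivative of $P_1(z_1,0,\alpha)$ is close to $6a$. The equation $P_2=0$ determines $r^2$ as a function of $(z_1,\alpha)$, which equals $-(c/d)z_1^2+O(z_1^3)$ at $\alpha=0$. After this substitution, the third derivative of $P_1$ is close to $6(ad-bc)/d$. Apply Rolle's theorem.
\end{proof}

In the variables $\xi=z_1^2$ and $\eta=r^2$, the field $V^\beta$ becomes
\begin{equation}\label{lv}
\xi'=2\xi p,\quad\eta'=2\eta q,\qquad p=\beta_1+a\xi+b\eta,\quad q=\beta_2+c\xi+d\eta.
\end{equation}
Recall that a compact invariant set is \emph{internally chain transitive} if any two of its points are joined, within the set, by arbitrarily long orbit segments with arbitrarily small jumps. Such sets are connected, and limit sets of bounded orbits have this property \cite{Co}.

\begin{lemma}\label{chain}
In the simple cases, for every $\beta\in\R^2$, each internally chain transitive set of \eqref{lv} in the closed positive quadrant is a single equilibrium.
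\end{lemma}

\begin{proof}
We use the theorem of Bena\"{\i}m and Hirsch \cite{BH}: for a planar flow with isolated equilibria, each point of such a set is an equilibrium, or lies on a periodic orbit or on a cycle of equilibria and connecting orbits within the set. Suppose that $\Gamma$ is a periodic orbit or a cycle. It cannot lie in the two half-axes, so it contains a nonconstant orbit in the open quadrant.

If $bc>0$, the function $c(\beta_1\xi+\frac a2\xi^2)+b(\beta_2\eta+\frac d2\eta^2)+bc\xi\eta$ has derivative $2c\xi p^2+2b\eta q^2$. It is strictly monotone on nonconstant orbits, a contradiction.

Let $bc<0$, and let $(\xi_*,\eta_*)\in\R^2$ solve $p=q=0$. Put $A_1=|c|\operatorname{sgn}a$, $A_2=|b|\operatorname{sgn}d$, $s_1=-A_1\xi_*$ and $s_2=-A_2\eta_*$. Volterra's function
\[
W=A_1\xi+A_2\eta+s_1\log\xi+s_2\log\eta
\]
has derivative $W'=2A_1(\xi-\xi_*)p+2A_2(\eta-\eta_*)q$. This is twice a quadratic form in $(\xi-\xi_*,\eta-\eta_*)$ with diagonal coefficients $|ac|$ and $|bd|$. The mixed coefficient is $0$ if $ad>0$. It has modulus $2|bc|$ if $ad<0$, and then $|bc|<|ad|$ because the case is simple. So the form is positive definite.

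The function $W$ extends continuously to the closed quadrant with values in $[-\infty,\infty]$, except at the origin when $s_1s_2<0$. It is nondecreasing along orbits, and strictly increasing along the interior orbit of $\Gamma$. This is a contradiction unless $s_1s_2<0$ and $\Gamma$ passes through the origin.

In that case suppose $s_1>0>s_2$; the other order is symmetric. Evaluating the form at the origin gives $s_1\beta_1+s_2\beta_2>0$, so $\beta_1>0$ or $\beta_2<0$. If $\beta_1>0$, an orbit entering the origin has $\xi=0$ and $W=-\infty$. If $\beta_2<0$, an orbit leaving the origin has $\eta=0$ and $W=+\infty$. Either way $W$ cannot decrease when $\Gamma$ passes the origin, and we again have a contradiction.
\end{proof}

\begin{lemma}\label{lyap}
In the simple cases, let $\beta\ne0$ and $V^\beta(e)=0$. There are a neighborhood of $e$ and constants $c_1,c_2>0$ with the following property. For $(\eps,\beta')$ near $(0,\beta)$, the field $\tilde V=V_{\eps,\beta'}$ admits on this neighborhood a $C^2$ function $H$, even in $r$ if $e$ lies on $r=0$, such that
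\[
|\nabla H|\le c_1|\tilde V|,\qquad\nabla H\cdot\tilde V\ge c_2|\tilde V|^2.
\]
\end{lemma}

\begin{proof}
Let $B=DV^\beta(e)$. If $e$ is off the axes, then $\det B=4z_1^2r^2(ad-bc)\ne0$ and $\operatorname{tr}B=2(az_1^2+dr^2)$. A positive determinant forces $ad>0$, so $B$ is hyperbolic. Choose a symmetric $S$ with $SB+B^{\rm T}S$ positive definite, and take $H=\tilde V^{\rm T}S\tilde V$.

If $e$ is on an axis, then $B$ is diagonal with a nonzero entry $\mu$. Suppose it is the first entry. The equation $\tilde V_1=0$ defines a curve $z_1=\chi(r)$. Put
\[
H=\frac{\tilde V_1^2}{2\mu}+\int^r\tilde V_2(\chi(s),s)\,ds.
\]
Near $e$, the off-diagonal derivatives of $\tilde V$ are small and $|z_1-\chi(r)|=O(|\tilde V_1|)$. Hence $|\nabla H-\tilde V|\le\frac12|\tilde V|$ on a small neighborhood. If $\mu$ is the second entry, exchange the variables. Evenness follows because $\tilde V_1$ is even and $\tilde V_2$ is odd in $r$.
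\end{proof}

We regard $H$ as a rotation invariant function on $\R\times\C$. The term $\Theta Jz$ in \eqref{exact} does not change $H$, and $\EE$ is small. Therefore, in the scaled variables and the time $\eps^2t$, the full reduced flow satisfies
\begin{equation}\label{mono}
H'\ge\tfrac12c_2|\tilde V|^2.
\end{equation}

\medskip\noindent{\bf Proof of (1).}
A limit set contained in $\{V=0\}$ is a single steady state or periodic orbit, by connectedness and Lemma \ref{count}. If the convergence statement fails, there are $\alpha^j\to0$ and limit sets $\Gamma_j$, shrinking to the origin, which are not contained in $\{V=0\}$. Put
\[
\eps_j=\max\Big(|\alpha^j|^{1/2},\ \max_{\Gamma_j}|z|\Big).
\]
Along a subsequence, $\alpha^j/\eps_j^2\to\beta$, and the images of $\Gamma_j$ under $(z_1^2,|z_2|^2)/\eps_j^2$ converge in the Hausdorff metric to a compact set $\Gamma$.

By \eqref{exact} and \eqref{scale}, the projected orbits approximate those of \eqref{lv} uniformly on bounded intervals of the time $\eps_j^2t$. So $\Gamma$ is invariant. A chain in $\Gamma_j$, with scaled flight times in $[T,2T]$, projects for large $j$ to a chain near $\Gamma$ with small jumps. Hence $\Gamma$ is internally chain transitive, and by Lemma \ref{chain} it is an equilibrium.

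If $\beta=0$, the only equilibrium is the origin, which contradicts the choice of $\eps_j$. So $\beta\ne0$. Then, along a further subsequence, the scaled $\Gamma_j$ lies in one of the neighborhoods of Lemma \ref{lyap}, as does a half of the orbit defining it. By \eqref{mono} and LaSalle's principle, $V=0$ on $\Gamma_j$, a contradiction. The same scaling, applied to zeros of $V$, shows that they are $O(|\alpha|^{1/2})$.

\medskip\noindent{\bf Proof of (2).}
Take $\eps=|\alpha|^{1/2}$. Outside the sectors the zeros of $V^\beta$ are uniformly hyperbolic. By \eqref{scale} they correspond to the zeros of $V$, with the same planar indices.

It remains to pass to the flow \eqref{exact}. Consider any zero of $V$ at which $DV$ is invertible, and replace $\EE$ by $s\EE$ for $0\le s\le1$. The corresponding orbit does not change, and \eqref{mono} still holds. The Hessian of $H$ along the orbit is then a quadratic form in the transversal variables which strictly increases along every nonzero solution of the transversal variational equation. So the orbit is hyperbolic for every $s$, and its index does not depend on $s$. For $s=0$ the flow commutes with rotations, and the index is read from $DV$ as stated.

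\medskip\noindent{\bf Proof of (3).}
Now $V=(z_1\tilde p,r\tilde q)$, where $\tilde p$ and $\tilde q$ are functions of $(\xi,\eta,\alpha)$ with linear parts $\alpha_1+a\xi+b\eta$ and $\alpha_2+c\xi+d\eta$. They equal $\alpha_1$ and $\alpha_2$ at $\xi=\eta=0$. The nonzero zeros of $V$ are the positive solutions of
\[
\tilde p(\xi,0)=0,\qquad\text{of}\quad\tilde q(0,\eta)=0,\qquad\text{and of}\quad\tilde p=\tilde q=0.
\]
Each problem has a unique small solution, which is $C^1$ in $\alpha$. Positivity can change, and $DV$ can be singular, only when $\alpha_1=0$, $\alpha_2=0$, or a coordinate of the third solution vanishes. These are four curves tangent to the lines \eqref{lines}. Between them the orbits are hyperbolic by the preceding paragraph, so their indices are constant. \qed

\subsection{Proof of Theorem \ref{difficult}}

{\bf Step 1. Realization of flat perturbations.}
By Borel's theorem there are a smooth map $\mathcal H(z,\alpha)\in Y$ and a smooth rotation equivariant field $f^{\rm I}(z,\alpha)$ whose Taylor series at $(0,0)$ are those of $\sum h_q(0)z^q$ and of the formal normal form. We take their parts of degree at most one in $z$ to be exact for all $\alpha$.

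Let $f$ be any smooth field such that $f-f^{\rm I}$ is $O(|z|^2)$ and flat at $(0,0)$. With $\Phi^t$ its flow, put
\[
K_f(z)(\theta)=\mathcal H(\Phi^\theta z),\qquad\mathcal R=D_z\mathcal H\,f-A\mathcal H-LK_f-G(K_f).
\]
The residual $\mathcal R$ is smooth and $O(|z|^2)$. It is flat at $(0,0)$, because the formal series satisfy \eqref{inv}. The map $z\mapsto((\psi_j,K_f(z)))_j$ is a local diffeomorphism, so the equations $(\psi_j,K_f(z))=(\psi_j,\varphi)$ define a smooth function $z=z(\varphi,\alpha)$. Set
\[
G_f(\varphi,\alpha)=G(\varphi,\alpha)+\mathcal R(z(\varphi,\alpha),\alpha).
\]
Then $G_f$ satisfies {\bf(H2)} and has the same Taylor series as $G$. By construction, $K_f$ maps solutions of $\dot z=f(z)$ to solutions of \eqref{pfde} with nonlinearity $G_f$.

Every small solution arises in this way. Indeed, $y_t=u_t-K_f(z(u_t))$ is bounded and has no center component. Subtracting the equations for its two terms shows that it solves the linear equation with a forcing of size $O(\rho|y_t|)$. The exponential dichotomy on the complementary subspace gives $\sup|y_t|\le C\rho\sup|y_t|$, so $y=0$.

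\medskip\noindent{\bf Step 2. Choice of $G^{\rm I}$.}
Take $f=f^{\rm I}$. By Lemma \ref{count}, at most three periodic orbits are orbits of the rotation group. Any other periodic orbit is accumulated by its rotated copies, so it is not isolated. This proves (1).

\medskip\noindent{\bf Step 3. Choice of $G^{\rm II}$.}
Each point $(\xi_*,\eta_*)$ of the open quadrant is an equilibrium of \eqref{lv} for a suitable $\beta$. Its Jacobian has determinant $4\xi_*\eta_*(ad-bc)>0$ and trace $2(a\xi_*+d\eta_*)$. Since $ad<0$, there is a short arc of parameters along which the eigenvalues are nonreal and the trace changes sign.

At a fixed small distance from the equilibrium, the displacement of the first return map has opposite signs at the two ends of the arc. By \eqref{scale}, this remains true for the scaled amplitude field of $f^{\rm I}$ when $\eps$ is small. The intermediate value theorem gives parameters $\alpha^j\to0$ at which this amplitude field has a closed orbit in $r>0$, of size $O(|\alpha^j|^{1/2})$.

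Over this orbit lies an invariant torus of $f^{\rm I}$. Add a small constant to the angular speed near the torus so that its rotation number is rational. The torus is then filled with periodic orbits. Choose $j$ of them, and make each hyperbolic by a perturbation supported in a thin tube around it \cite[Chapter 3]{PM}.

These changes can be localized near $\alpha^j$, with disjoint supports away from $z=0$, and made smaller than $2^{-j}$ in $C^j$. Their sum is smooth and flat at $(0,0)$. Step 1 turns the resulting field into a nonlinearity $G^{\rm II}$ satisfying (2). \qed

\section{Conclusion}

The recursion \eqref{r1}--\eqref{r4} gives every coefficient of the Hopf-steady state normal form from the characteristic operator and the derivatives of the nonlinearity. At a Hopf-pitchfork point, the condition $ad<0<ad-bc$ decides how much these coefficients say. When it fails, the cubic terms describe the limit sets of small solutions. When it holds, no number of terms does, and horseshoes can occur for polynomial kinetics.

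Some questions are not settled here. Theorem \ref{simple} concerns limit sets and their stability, and does not assert a topological equivalence of families. Theorem \ref{main} covers the Hopf-transcritical type, but our dynamical results do not. The perturbations in Theorem \ref{difficult} are nonlocal, while Theorem \ref{chaos} treats one explicit family of local systems. Whether chaos is generic for analytic local kinetics in the difficult cases remains open.

\begin{thebibliography}{99}\small
\bibitem{AJ} Q. An and W. Jiang, Spatiotemporal attractors generated by the Turing-Hopf bifurcation in a time-delayed reaction-diffusion system, arXiv:1710.10411.
\bibitem{BIS} I. Baldom\'a, S. Ib\'a\~nez and T. M. Seara, Hopf-Zero singularities truly unfold chaos, arXiv:1903.09023.
\bibitem{BH} M. Bena\"{\i}m and M. W. Hirsch, Chain recurrence in surface flows, \emph{Discrete Contin. Dyn. Syst.} 1 (1995), 1--16.
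\bibitem{BHR} J. B. van den Berg, W. Hetebrij and B. Rink, The parameterization method for center manifolds, arXiv:1905.00264.
\bibitem{BJK} M. M. Bosschaert, S. G. Janssens and Yu. A. Kuznetsov, Switching to nonhyperbolic cycles from codimension two bifurcations of equilibria of delay differential equations, \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020), 252--303.
\bibitem{BV} H. W. Broer and G. Vegter, Subordinate \v Sil'nikov bifurcations near some singularities of vector fields having low codimension, \emph{Ergodic Theory Dynam. Systems} 4 (1984), 509--525.
\bibitem{Ca} S. B. S. D. Castro, Symmetry and bifurcation of periodic solutions in Neumann boundary value problems, \emph{Port. Math.} 65 (2008), 373--385.
\bibitem{CH} S.-N. Chow and J. K. Hale, \emph{Methods of Bifurcation Theory}, Springer, 1982.
\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, Amer. Math. Soc., 1978.
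\bibitem{CS} P. H. Coullet and E. A. Spiegel, Amplitude equations for systems with competing instabilities, \emph{SIAM J. Appl. Math.} 43 (1983), 776--821.
\bibitem{Cu} R. Cushman, Examples of nonintegrable analytic Hamiltonian vector fields with no small divisors, \emph{Trans. Amer. Math. Soc.} 238 (1978), 45--55.
\bibitem{DBK} N. A. M. Delmeire, M. M. Bosschaert and Yu. A. Kuznetsov, Bifurcation analysis of generalized Hopf bifurcation in ordinary and delay differential equations, arXiv:2507.18469.
\bibitem{F} T. Faria, Normal forms and Hopf bifurcation for partial differential equations with delays, \emph{Trans. Amer. Math. Soc.} 352 (2000), 2217--2238.
\bibitem{FHW} T. Faria, W. Huang and J. Wu, Smoothness of center manifolds for maps and formal adjoints for semilinear FDEs in general Banach spaces, \emph{SIAM J. Math. Anal.} 34 (2002), 173--203.
\bibitem{FM} T. Faria and L. T. Magalh\~aes, Normal forms for retarded functional differential equations with parameters and applications to Hopf bifurcation, \emph{J. Differential Equations} 122 (1995), 181--200.
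\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.
\bibitem{HBJ} A. Hazra, A. Banerjee and D. Jana, Predator self limitation controls pattern formation in a predator prey system with additional food: a Turing Hopf analysis, arXiv:2609.29052.
\bibitem{HS} A. Hill and I. Stewart, Hopf-steady-state mode interactions with $O(2)$ symmetry, \emph{Dynam. Stability Systems} 6 (1991), 149--171.
\bibitem{JAS} W. Jiang, Q. An and J. Shi, Formulation of the normal forms of Turing-Hopf bifurcation in reaction-diffusion systems with time delay, arXiv:1802.10286.
\bibitem{KY} J. Kennedy and J. A. Yorke, Topological horseshoes, \emph{Trans. Amer. Math. Soc.} 353 (2001), 2513--2530.
\bibitem{LI} W. F. Langford and G. Iooss, Interactions of Hopf and pitchfork bifurcations, in \emph{Bifurcation Problems and their Numerical Solution}, Birkh\"auser, 1980, 103--134.
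\bibitem{LSW} X. Lin, J. W.-H. So and J. Wu, Centre manifolds for partial differential equations with delays, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 122 (1992), 237--254.
\bibitem{PM} J. Palis and W. de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, 1982.
\bibitem{Pa} K. J. Palmer, Exponential dichotomies and transversal homoclinic points, \emph{J. Differential Equations} 55 (1984), 225--256.
\bibitem{VG} A. Vanderbauwhede and S. A. van Gils, Center manifolds and contractions on a scale of Banach spaces, \emph{J. Funct. Anal.} 72 (1987), 209--224.
\bibitem{VC} E. Villar-Sep\'ulveda and A. R. Champneys, Amplitude equations for wave bifurcations in reaction-diffusion systems, arXiv:2609.28037.
\bibitem{Wu} J. Wu, \emph{Theory and Applications of Partial Functional Differential Equations}, Springer, 1996.
\bibitem{Y} L.-S. Young, Entropy of continuous flows on compact 2-manifolds, \emph{Topology} 16 (1977), 469--471.
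\end{thebibliography}

\end{document}
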